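\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{ex}[defn]{Example}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\en}{E\ensuremath{_0}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hyp}{\mathcal{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\title[Realisation and non-embedding]{Realisation and non-embedding for super-product systems of \en-semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

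\begin{document}

\begin{abstract}
We determine the super-product systems which arise from \en-semigroups on II$_1$ factors, by axiomatising the relative commutants of such a semigroup and proving a reconstruction theorem. Every commutative system of relative commutants, in particular every noise in the sense of Tsirelson, occurs on the hyperfinite II$_1$ factor. We then construct an \en-semigroup on this factor whose super-product system cannot be embedded into any product system.
\end{abstract}

\maketitle

\section{Introduction}

A super-product system is a continuous tensor product of Hilbert spaces in which multiplication is allowed to miss a part of each fibre. Margetts and Srinivasan attached one to every \en-semigroup, first on II$_1$ factors in \cite{MS1} and then on arbitrary factors in \cite{MS2}. This paper is about two basic questions concerning their invariant: which super-product systems occur, and whether those which occur always sit inside product systems. We begin with the definitions needed to make these questions precise.

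\begin{defn}
A super-product system is a family $(H_t)_{t>0}$ of separable Hilbert spaces with isometries $U_{s,t}:H_s\otimes H_t\to H_{s+t}$, such that the multiplication $xy=U_{s,t}(x\otimes y)$ is associative. The disjoint union of the fibres carries a standard Borel structure for which the projection onto $(0,\infty)$, the Hilbert space operations and the multiplication are Borel.
\end{defn}

Arveson's product systems \cite{Arv} are super-product systems in which every $U_{s,t}$ is unitary.

\begin{defn}
An embedding of $H$ into $K$ is a family of isometries $V_t:H_t\to K_t$ with $V_{s+t}(xy)=V_s(x)V_t(y)$ for $x\in H_s$, $y\in H_t$. An isomorphism is a Borel embedding consisting of unitaries.
\end{defn}

\begin{defn}
An \en-semigroup on a factor $M$ is a point-ultraweakly continuous semigroup $(\alpha_t)_{t\geq0}$ of normal unital $*$-endomorphisms, with $\alpha_0=\mathrm{id}$ and $\alpha_t(M)\neq M$ for $t>0$.
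\end{defn}

Let $M$ act on its standard space $L^2(M)$, with modular conjugation $J$, and put $\alpha'_t(m')=J\alpha_t(Jm'J)J$ for $m'\in M'$. The invariant is provided by the following result (\cite[Section 8]{MS1}, \cite[Section 5]{MS2}).

\begin{thm}
The spaces
$$H^\alpha_t=\{X\in B(L^2(M)): Xm=\alpha_t(m)X,\ Xm'=\alpha'_t(m')X\ \ \forall m\in M,\ m'\in M'\},$$
with inner product $\ip{X,Y}1=X^*Y$ and operator multiplication, form a super-product system. Its isomorphism class depends only on the cocycle conjugacy class of $\alpha$.
\end{thm}

The model for the first question is Arveson's existence theorem, by which every product system comes from an \en-semigroup on a type I factor (see \cite{Arv}). We know of no counterpart for the invariant $H^\alpha$ on II$_1$ factors. The systems computed in \cite{MS1} are even parts of antisymmetric Fock product systems, for the Clifford and even Clifford flows, and the one-dimensional system, for the free flows.

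In this paper we find the range of the invariant on II$_1$ factors. The relative commutants $\alpha_t(M)'\cap M$ satisfy three simple axioms, and $H^\alpha$ consists of their $L^2$-spaces. We show that every family of algebras satisfying the axioms occurs (Theorem \ref{free}), and that every commutative one occurs on the hyperfinite II$_1$ factor $\hyp$ (Theorem \ref{hyperfinite}). The first statement is a continuous analogue of Popa's reconstruction theorem for subfactors \cite{Pop}. The use of free probability in its proof follows the example of \cite{Pop} and \cite{PS}. The second statement needs a different construction.

We turn to the second question. One-parameter subproduct systems, in which the isometries point the other way, always embed into product systems (see \cite{BM}). Embedding problems for sub- and super-product systems of correspondences over general monoids are central to the dilation theory of Shalit and Skeide \cite{SS}. The systems of \cite{MS1} mentioned above are subsystems of product systems, and so are those of the CCR flows on type III factors in \cite{MS2}. Embeddability is assumed in \cite[Remark 5.9]{MS2} in order to describe the units of a tensor product. To our knowledge it has remained undecided whether it holds for the system of every \en-semigroup.

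We show that it fails, already on $\hyp$ (Corollary \ref{main}). In our example $U_{s,t}$ is unitary whenever $s+t\leq1$, so the obstruction is invisible at small times. Attaching independent signs to a countable set of exceptional times is an idea of Warren \cite{War} (see also \cite{Tsi}). We attach each sign to a pair of times at distance exactly one. In a product system the two times would become observables of two different tensor factors, and no vector can correlate them so perfectly.

\section{Preliminaries}\label{pre}

All von Neumann algebras have separable predual, and $\N=\{1,2,\dots\}$. A tracial von Neumann algebra $(A,\tau)$ is one with a fixed faithful normal tracial state. Trace preserving endomorphisms and conditional expectations are extended to $L^2(A)$ without change of notation. We will use the standard fact that a correspondence between generating families of two tracial von Neumann algebras which preserves all $*$-moments extends to a trace preserving isomorphism.

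\begin{defn}\label{lattice}
A Bernoulli lattice $\A$ consists of a tracial von Neumann algebra $(A,\tau)$, a semigroup $(\sigma_t)_{t\geq0}$ of trace preserving unital $*$-endomorphisms which is strongly continuous on $L^2(A)$, with $\sigma_0=\mathrm{id}$, and von Neumann subalgebras $(A_t)_{t\geq0}$ with trace preserving conditional expectations $E_t$, such that
\begin{itemize}
\item[(i)] $A_0=\C1$, and the $A_t$ increase with $t$ and generate $A$;
\item[(ii)] $A_t$ commutes with $\sigma_t(A)$ for all $t\geq0$;
\item[(iii)] $E_{s+t}\sigma_s=\sigma_sE_t$ for all $s,t\geq0$.
\end{itemize}
It is called commutative if $A$ is.
\end{defn}

These are one-sided, tracial versions of the continuous Bernoulli shifts of Hellmich, K\"ostler and K\"ummerer \cite{HKK}, with commuting past and future and with the commuting square condition (iii). We do not assume that $A_s$ and $\sigma_s(A_t)$ generate $A_{s+t}$.

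By (iii) we have $\sigma_s(A_t)\subseteq A_{s+t}$, and the case $t=0$ gives
\begin{equation}\label{indep}
\tau(a\sigma_s(b))=\tau(a)\tau(b)\qquad(a\in A_s,\ b\in A).
\end{equation}
Hence $a\otimes b\mapsto a\sigma_s(b)$ extends to an isometry $L^2(A_s)\otimes L^2(A_t)\to L^2(A_{s+t})$. In this way $H(\A)=(L^2(A_t))_{t>0}$ is a super-product system, with the Borel structure inherited from $(0,\infty)\times L^2(A)$.

\begin{ex}\label{noise}
A noise in the sense of Tsirelson \cite{Tsi} is a family of $\sigma$-fields $\mathcal F_{s,t}$, covariant under a continuous measure preserving flow, such that $\mathcal F_{r,s}$ and $\mathcal F_{s,t}$ are independent and generate $\mathcal F_{r,t}$. The algebras $A_t=L^\infty(\mathcal F_{0,t})$ form a commutative Bernoulli lattice, and $H(\A)$ is the product system of the noise.
\end{ex}

\begin{lem}\label{cont}
In a Bernoulli lattice the map $t\mapsto E_t$ is strongly continuous on $L^2(A)$. In particular $A_t=\bigcap_{r>t}A_r$.
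\end{lem}

\begin{proof}
Let $D_t=E_{t+}-E_{t-}$ be the jump at $t$, where $E_{0-}=E_0$. These projections are mutually orthogonal. If $D_t\xi=\xi$, then $D_{s+t}\sigma_s\xi=\sigma_s\xi$ by (iii). So $\sigma_s\xi\perp\xi$ for all $s>0$, and letting $s\to0$ gives $\xi=0$.
\end{proof}

The next proposition is the easy half of the description of the range. We include the proof for completeness (compare \cite[Sections 8 and 9]{MS1}).

\begin{prop}\label{easy}
Let $\alpha$ be an \en-semigroup on a II$_1$ factor $M$. The algebras $A_t=\alpha_t(M)'\cap M$, together with the restriction of $\alpha$ to the algebra they generate, form a Bernoulli lattice $\A^\alpha$, and $H^\alpha\cong H(\A^\alpha)$.
\end{prop}

\begin{proof}
Conditions (i) and (ii) are clear, and $\alpha_s(A_t)\subseteq A_{s+t}$. For $x\in M$, the projection of $x$ onto the $\alpha_t(M)$-central vectors of $L^2(M)$ is the element of least norm in the closed convex hull of $\{uxu^*:u\in\alpha_t(M)\text{ unitary}\}$. This element lies in $M$, hence in $A_t$. So the central vectors form $L^2(A_t)$, and the element is $E_t(x)$. Applying the isometry $\alpha_s$ to the convex hull gives (iii).

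An operator $X$ belongs to $H^\alpha_t$ if and only if $X(m\xi n)=\alpha_t(m)X(\xi)\alpha_t(n)$ for all $m,n\in M$ and $\xi\in L^2(M)$. Thus $X\mapsto X1$ is an isometry of $H^\alpha_t$ into $L^2(A_t)$. For $a\in A_t$, the functional $m\mapsto\tau(a^*a\alpha_t(m))$ is a trace on $M$, so it equals $\norm{a}_2^2\tau$. Therefore $X_a:m\mapsto\alpha_t(m)a$ extends to an element of $H^\alpha_t$ with $X_a1=a$, and the isometry is onto. It is Borel, and $X_aX_b1=a\alpha_s(b)$ for $a\in A_s$, $b\in A_t$.
\end{proof}

\section{Reconstruction on II$_1$ factors}

We need the following result of Shlyakhtenko \cite[Section 2]{Shl}. The moment formula is that of Speicher \cite{Spe}.

\begin{thm}\label{semicircular}
Let $(A,\tau)$ be tracial, and let $a\mapsto(\eta_{ij}(a))_{i,j\in\N}$ be a normal completely positive map $A\to A\,\overline\otimes\, B(\ell^2)$ with $\tau(\eta_{ij}(a)b)=\tau(a\eta_{ji}(b))$. Then $(A,\tau)$ is contained in a tracial von Neumann algebra $(M,\tau)$, generated by $A$ and self-adjoint elements $s_i$, such that the expectation $E_A:M\to A$ satisfies
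$$E_A(s_{i_1}a_1\cdots s_{i_n}a_n)=\sum_{k=2}^n\eta_{i_1i_k}\big(E_A(a_1s_{i_2}\cdots s_{i_{k-1}}a_{k-1})\big)\,E_A(a_ks_{i_{k+1}}\cdots s_{i_n}a_n)$$
for all $n\geq1$ and $a_1,\dots,a_n\in A$.
\end{thm}

Iterating the formula expresses the expectation of a word as a sum over the non-crossing pairings of its letters $s_i$.

Fix a Bernoulli lattice $\A$. For real functions $f,g\in L^2(0,\infty)$ put
$$\eta_{f,g}(a)=\int_0^\infty f(r)g(r)E_r(a)\,dr.$$
This map has norm at most $\norm f\norm g$ on both $A$ and $L^2(A)$, and it is symmetric with respect to $\tau$. Sending $a$ to the function $r\mapsto E_r(a)$ is a normal completely positive map from $A$ to $A\,\overline\otimes\, L^\infty(0,\infty)$, which we regard as a subalgebra of $A\,\overline\otimes\, B(L^2(0,\infty))$. So Theorem \ref{semicircular} applies to $\eta_{ij}=\eta_{e_i,e_j}$, where $(e_i)$ is a real orthonormal basis. Let $M$ be the resulting algebra.

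For a finite real combination $f=\sum c_ie_i$, the element $s(f)=\sum c_is_i$ is semicircular of variance $\norm f^2$, so $\norm{s(f)}=2\norm f$. By continuity $s(f)$ is defined for all real $f\in L^2(0,\infty)$, and the moment formula holds with the maps $\eta_{f,g}$. By a word we mean a product of elements of $A$ and elements $s(f)$.

\begin{lem}\label{average}
Let $t\geq0$ and $\delta>0$. Let $(f_k)$ be the Rademacher functions of $(t,t+\delta)$, normalised in $L^2$, and put $\eta=\delta^{-1}\int_t^{t+\delta}E_r\,dr$. Then
$$\lim_{k\to\infty}\tau\big(y\,s(f_k)\,x\,s(f_k)\big)=\tau\big(y\,\eta(E_A(x))\big)\qquad(x,y\in M).$$
\end{lem}

\begin{proof}
The expressions on both sides are bounded by $4\norm x_2\norm y_2$, so we may assume that $x$ and $y$ are words. Expand $E_A(y\,s(f_k)\,x\,s(f_k))$ over non-crossing pairings. Since $\eta_{f_k,f_k}=\eta$, the pairings which join the two letters $s(f_k)$ add up to $E_A(y)\eta(E_A(x))$.

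In any other pairing, each $s(f_k)$ is joined to a letter of $x$ or $y$. At least one of these two pairs does not enclose the other. It contributes an inner factor $\eta_{f_k,g}(b)$, where $g$ and $b\in A$ do not depend on $k$. The function $r\mapsto g(r)E_r(b)$ is square integrable with values in $L^2(A)$, so $\norm{\eta_{f_k,g}(b)}_2\to0$ by Bessel's inequality. The whole term is obtained from this factor by multiplications and maps $\eta_{f,g}$, all of which are bounded on $L^2(A)$ uniformly in $k$. So it tends to zero.
\end{proof}

\begin{thm}\label{free}
For every Bernoulli lattice $\A$ there is an \en-semigroup $\alpha$ on a II$_1$ factor $M$ with $\A^\alpha=\A$ and $\bigcap_t\alpha_t(M)=\C1$.
\end{thm}

\begin{proof}
Take $M$ as above, and let $(T_t)$ be the right shift on $L^2(0,\infty)$. Condition (iii) gives $\eta_{T_tf,T_tg}\circ\sigma_t=\sigma_t\circ\eta_{f,g}$. By the moment formula, the assignment
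$$\alpha_t(a)=\sigma_t(a),\qquad\alpha_t(s(f))=s(T_tf)$$
satisfies $E_A\alpha_t=\sigma_tE_A$ on words. So it extends to a trace preserving endomorphism of $M$. The semigroup law and continuity in $\norm\cdot_2$ hold on the generators, and hence on $M$.

We claim that $\alpha_t(M)'\cap M=A_t$ for all $t\geq0$. For $a\in A$, the moment formula gives
$$\norm{a\,s(f)-s(f)\,a}_2^2=2\int_0^\infty f(r)^2\norm{a-E_r(a)}_2^2\,dr.$$
So $A_t$ commutes with every $s(T_tf)$. By (ii) it then commutes with $\alpha_t(M)$.

Conversely let $x\in\alpha_t(M)'\cap M$, and use the notation of Lemma \ref{average}. Since $x$ commutes with $s(f_k)$, two applications of that lemma give
$$\tau\big(y\,\eta(E_A(x))\big)=\lim_k\tau\big(yx\,s(f_k)\,1\,s(f_k)\big)=\tau(yx)\qquad(y\in M).$$
Thus $x=\eta(E_A(x))\in A_{t+\delta}$ for every $\delta>0$, and $x\in A_t$ by Lemma \ref{cont}. This proves the claim. The case $t=0$ shows that $M$ is a factor. It is finite and contains a semicircular element, so it is of type II$_1$.

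Finally, let $x$ be a word in elements of $A_t$ and letters $s(f)$ with $f$ supported in $[0,t]$, and let $y$ be any word. A pairing which joins a letter of $x$ to a letter of $\alpha_t(y)$ contributes zero. Hence $E_A(x\alpha_t(y))=E_A(x)\sigma_t(E_A(y))$. As $E_A(x)\in A_t$, equation \eqref{indep} gives $\tau(x\alpha_t(y))=\tau(x)\tau(y)$. Such words $x$, for varying $t$, are total in $L^2(M)$. So $\bigcap_t\alpha_t(M)=\C1$, and in particular no $\alpha_t$ with $t>0$ is onto.
\end{proof}

Together with Proposition \ref{easy}, this answers the first question for II$_1$ factors.

\begin{cor}
A super-product system comes from an \en-semigroup on a II$_1$ factor if and only if it is isomorphic to $H(\A)$ for some Bernoulli lattice $\A$.
\end{cor}

\section{Commutative lattices and the hyperfinite factor}

In this section $\A$ is commutative, and we write $A=L^\infty(X,\mu)$ for a standard probability space $(X,\mu)$. We let a sample of $X$ branch into conditionally independent copies at a dense set of random times, and take a crossed product by a group of symmetries of the resulting tree.

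Put $I=\Z\times\N$. For each $k\in\Z$ let $p_{k,1}<p_{k,2}<\cdots$ be the points of a Poisson process of unit rate on $(0,\infty)$, these processes being independent. Write $p=(p_i)_{i\in I}$, and let $N_k(t)$ be the number of points $p_{k,j}\leq t$. Almost surely the $p_i$ are distinct. Let $\Gamma$ be the group of finite subsets of $I$ under symmetric difference, written additively. The map $S(k,j)=(k+1,j)$ induces an automorphism $S$ of $\Gamma$.

Fix $p$. For a finite set $J\subseteq\Gamma$ with at least two members, consider the indices which belong to some but not all members of $J$. Let $i$ be the one for which $p_i$ is least, and put
$$r(J)=p_i,\qquad J^+=\{\gamma\in J:i\in\gamma\},\qquad J^-=J\setminus J^+.$$
For a singleton put $r(J)=\infty$. Note that $r(J^\pm)>r(J)$. Given elements $f_\gamma\in A$, define $\Phi^p_J(f)\in A$ recursively by
\begin{equation}\label{recursion}
\Phi^p_{\{\gamma\}}(f)=f_\gamma,\qquad
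\Phi^p_J(f)=E_{r(J)}\big(\Phi^p_{J^+}(f)\big)\,E_{r(J)}\big(\Phi^p_{J^-}(f)\big).
\end{equation}
We drop $p$ and $f$ from the notation when they are fixed. The next lemma is an iteration of the usual relatively independent joining.

\begin{lem}\label{tree}
There is a probability measure $\nu_p$ on $X^\Gamma$, depending measurably on $p$, such that for all finite nonempty $J\subseteq\Gamma$,
$$\int\prod_{\gamma\in J}f_\gamma(\omega_\gamma)\,d\nu_p(\omega)=\tau(\Phi^p_J(f)).$$
\end{lem}

\begin{proof}
By induction on $|J|$ there is a probability kernel from $X$ to $X^J$ which integrates $\prod f_\gamma$ to the function $\Phi_J$. Indeed, compose the kernels for $J^+$ and $J^-$ with a regular conditional distribution implementing $E_{r(J)}$, and take their product. Integrating against $\mu$ gives a measure on $X^J$.

For consistency, let $|J|\geq2$ and suppose that $f_\delta=1$ for some $\delta\in J$, say $\delta\in J^+$. We show by induction that $E_s\Phi_J=E_s\Phi_{J\setminus\{\delta\}}$ for all $s\leq r(J)$. If $J^+=\{\delta\}$, then $\Phi_J=E_{r(J)}\Phi_{J^-}$ and the assertion is clear. Otherwise $J\setminus\{\delta\}$ splits at time $r(J)$ into $J^+\setminus\{\delta\}$ and $J^-$, and we apply the induction hypothesis to $J^+$. Taking $s=0$ gives consistency, and Kolmogorov's theorem provides $\nu_p$. Measurability in $p$ follows from Lemma \ref{cont}.
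\end{proof}

Let $(B,\tau)$ be the $L^\infty$-algebra of the joint law of $(p,\omega)$, where $\omega$ has law $\nu_p$ given $p$. For $a\in A$ put $\pi_\gamma(a)=a(\omega_\gamma)$. Each $\omega_\gamma$ has law $\mu$ and is independent of $p$. For $\gamma\neq\emptyset$, the recursion gives
\begin{equation}\label{twopoint}
\EE\big[\,|\pi_\emptyset(a)-\pi_\gamma(a)|^2\bigm|p\,\big]=2\norm{a-E_r(a)}_2^2,\qquad r=\min_{i\in\gamma}p_i .
\end{equation}

Translating $J$ by an element of $\Gamma$ at most interchanges the two halves at each step of \eqref{recursion}. The recursion is also covariant under $S$. So the group $\Gamma\rtimes_S\Z$ acts on $B$ preserving $\tau$. Let $M$ be the crossed product, with its canonical trace. It is generated by $B$ and unitaries $u_\gamma$, $v$, where $u_\gamma$ commutes with the functions of $p$ and
\begin{align*}
u_\delta\pi_\gamma(a)u_\delta^*&=\pi_{\gamma+\delta}(a),& v\pi_\gamma(a)v^*&=\pi_{S\gamma}(a),\\
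vu_\gamma v^*&=u_{S\gamma},& v\varphi(p_i)v^*&=\varphi(p_{Si}).
\end{align*}

\begin{lem}\label{fixed}
The elements of $B$ which commute with $v$ are exactly those of $\pi_\emptyset(A)$.
\end{lem}

\begin{proof}
Let $J\subseteq\Gamma$ be finite with $\emptyset\in J$. Let $J_i$ consist of those $\gamma\in J$ whose earliest element, with respect to $p$, is $i$. If $J\neq\{\emptyset\}$, then $J^+$ is the earliest of the nonempty sets $J_i$, and $\emptyset\in J^-$. So induction on $|J|$ gives
$$E_s\Phi_J=E_s\Big(f_\emptyset\prod_{i:J_i\neq\emptyset}E_{p_i}\Phi_{J_i}\Big)\qquad(s\leq r(J)).$$
Taking $s=0$ and varying $f_\emptyset$, we obtain
\begin{equation}\label{spine}
\EE\Big[\prod_{\gamma\in J}\pi_\gamma(f_\gamma)\Bigm|p,\omega_\emptyset\Big]=\pi_\emptyset\Big(f_\emptyset\prod_{i:J_i\neq\emptyset}E_{p_i}\Phi_{J_i}\Big).
\end{equation}

For finite $L\subseteq\Z$, let $B_L$ be generated by the functions of $p_L=(p_i)_{i\in L\times\N}$ and by the $\pi_\gamma(A)$ with $\gamma\subseteq L\times\N$. Let $y\in B_L$ and $y'\in B_{L'}$, where $L$ and $L'$ are disjoint. Nonempty subsets of $L\times\N$ and $L'\times\N$ have different earliest elements. So \eqref{spine} shows, first for products of generators and then in general, that
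$$\EE[yy'\mid p,\omega_\emptyset]=\EE[y\mid p_L,\omega_\emptyset]\;\EE[y'\mid p_{L'},\omega_\emptyset].$$
Since $p_L$, $p_{L'}$ and $\omega_\emptyset$ are independent, $\tau(yy')=\tau(e(y)e(y'))$, where $e$ is the expectation onto $\pi_\emptyset(A)$.

Now $v$ commutes with $\pi_\emptyset(A)$, and $v^nB_Lv^{-n}=B_{L+n}$. Hence $\tau(y^*v^nyv^{-n})=\norm{e(y)}_2^2$ for $y\in B_L$ and large $n$. If $x\in B$ commutes with $v$, approximating it in $L^2$ by such $y$ gives $\norm x_2=\norm{e(x)}_2$. So $x=e(x)$.
\end{proof}

To define the semigroup we discard the branching times up to $t$ and renumber the others. Put
$$\iota_t(k,j)=(k,j+N_k(t)),\qquad p^t_i=p_{\iota_t(i)}-t.$$
Then $\iota_t$ induces an injective endomorphism of $\Gamma$ which depends on $p$. The family $p^t$ has the law of $p$ and is independent of $(N_k(t))_k$. We write $u_{\iota_t\gamma}$ for $\sum_\delta1_{\{\iota_t\gamma=\delta\}}u_\delta$, and similarly $\pi_{\iota_t\gamma}$.

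\begin{lem}\label{semigroup}
The formulae
$$\alpha_t(\varphi(p))=\varphi(p^t),\quad\alpha_t(\pi_\gamma(a))=\pi_{\iota_t\gamma}(\sigma_t(a)),\quad\alpha_t(u_\gamma)=u_{\iota_t\gamma},\quad\alpha_t(v)=v$$
define a continuous semigroup of trace preserving unital endomorphisms of $M$, with $\alpha_t(M)\neq M$ for $t>0$.
\end{lem}

\begin{proof}
The proposed images satisfy the same algebraic relations as the generators. Here we use that the $u_\delta$ commute with functions of $p$, and that conjugation by $v$ takes $1_{\{\iota_t\gamma=\delta\}}$ to $1_{\{\iota_tS\gamma=S\delta\}}$.

Condition (iii) and \eqref{recursion} give $\Phi^p_{\iota_tJ}(\sigma_tf)=\sigma_t\Phi^{p^t}_J(f)$, where $\sigma_t(f_\gamma)$ is placed at $\iota_t\gamma$. Let
$$x=\varphi(p)\prod_{\gamma\in J}\pi_\gamma(f_\gamma)\,u_\delta v^n,$$
and let $\psi$ be a bounded function of $N_0(t)$. If $(\delta,n)\neq(\emptyset,0)$, then $\tau(\psi\alpha_t(x))=0=\tau(x)$. Otherwise
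$$\tau(\psi\alpha_t(x))=\EE\big[\psi\,\varphi(p^t)\,\tau(\Phi^{p^t}_J(f))\big]=\tau(\psi)\tau(x).$$
Taking $\psi=1$ shows that $\alpha_t$ extends to a trace preserving endomorphism of $M$. Taking $\psi\neq0$ of mean zero shows that it is not onto for $t>0$.

The semigroup law follows from $N_k(s+t)-N_k(s)=\#\{j:p^s_{k,j}\leq t\}$. For fixed $i$ we have $\PP(\iota_t(i)=i)\to1$ as $t\to0$. So $\norm{\alpha_t(x)-x}_2\to0$ when $x$ is $\pi_\gamma(a)$, $u_\gamma$, $v$ or a bounded continuous function of one $p_i$. These generate $M$, and continuity follows.
\end{proof}

\begin{thm}\label{hyperfinite}
For every commutative Bernoulli lattice $\A$ there is an \en-semigroup $\alpha$ on $\hyp$ with $\A^\alpha\cong\A$.
\end{thm}

\begin{proof}
We show that $\alpha_t(M)'\cap M=\pi_\emptyset(A_t)$ for all $t\geq0$. Let $a\in A_t$. Then $\pi_\emptyset(a)$ commutes with $B$ and $v$. All times $p_i$ with $i\in\iota_t\gamma$ exceed $t$, so \eqref{twopoint} gives $\pi_{\iota_t\gamma}(a)=\pi_\emptyset(a)$. This says that $\pi_\emptyset(a)$ commutes with $\alpha_t(u_\gamma)$.

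Conversely, let $x\in\alpha_t(M)'\cap M$ have Fourier expansion $\sum x_{\gamma,n}u_\gamma v^n$, with $x_{\gamma,n}\in B$. Since $x$ commutes with $v$, we have $x_{S\gamma,n}=vx_{\gamma,n}v^*$. A nonempty $\gamma$ has an infinite orbit under $S$, and the coefficients are square summable, so $x_{\gamma,n}=0$ for $\gamma\neq\emptyset$. By Lemma \ref{fixed}, $x_{\emptyset,n}\in\pi_\emptyset(A)$.

Next, $x$ commutes with $\exp(-p^t_{0,1})\in\alpha_t(M)$, so
$$x_{\emptyset,n}\big(\exp(-p^t_{n,1})-\exp(-p^t_{0,1})\big)=0.$$
For $n\neq0$ the second factor is almost surely nonzero. Hence $x=\pi_\emptyset(a)$ for some $a\in A$.

Finally, $x$ commutes with $\alpha_t(u_\gamma)$ for $\gamma=\{(0,1)\}$. By \eqref{twopoint} this means that $a=E_r(a)$ for $r=t+p^t_{0,1}$, almost surely. As $p^t_{0,1}$ is exponentially distributed, Lemma \ref{cont} gives $a\in A_t$.

The case $t=0$ shows that $M$ is a factor, and it is finite and infinite dimensional. It is injective, being the crossed product of an abelian algebra by a solvable group. So $M\cong\hyp$ by Connes' theorem \cite{Con}. Since $\alpha_t\pi_\emptyset=\pi_\emptyset\sigma_t$, the map $\pi_\emptyset$ identifies $\A$ with $\A^\alpha$.
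\end{proof}

\begin{cor}
The product system of every noise is the super-product system of an \en-semigroup on $\hyp$.
\end{cor}

\section{A super-product system which does not embed}

By Theorem \ref{hyperfinite}, to answer the second question it is enough to find a commutative lattice $\A$ for which $H(\A)$ does not embed into a product system.

For $m\in\N$ put $\lambda_m=2^{m^2}$ and $r_m=2^{-m}/\lambda_m$, so that
\begin{equation}\label{tail}
\sum_{j>m}\lambda_j^{-1}\leq4^{-m}\lambda_m^{-1}.
\end{equation}
Let $\Pi=(\Pi_m)_{m\in\N}$ be independent Poisson processes on $\R$ with intensities $\lambda_m$. We write $\Pi(s,t)$ for the restriction of all of them to $(s,t)$. Put $\widetilde\Pi_m=\Pi_m$ for even $m$, and $\widetilde\Pi_m=\Pi_m-1$ for odd $m$.

A \emph{chain} is a sequence $(x_m)_{m\geq n}$ such that, for each $m>n$, the term $x_m$ is the point of $\widetilde\Pi_m$ immediately to the left of $x_{m-1}$ if $m$ is even, and immediately to the right of $x_{m-1}$ if $m$ is odd. Suppose the starting point $x_n$ is independent of $(\Pi_m)_{m>n}$. Then the steps $Y_m=|x_m-x_{m-1}|$ are independent exponential variables with means $\lambda_m^{-1}$. So the chain converges almost surely, and its limit $z$ has a density. By \eqref{tail} and Markov's inequality,
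\begin{equation}\label{close}
\PP(|x_m-z|>r_m)\leq2^{-m}\qquad(m\geq n).
\end{equation}

Let $Z$ be the set of limits of the chains with $x_n\in\widetilde\Pi_n$, for all $n\in\N$. It is countable and almost surely dense, and a fixed point of $\R$ almost surely does not belong to it. Every tail of such a chain is again such a chain. So every point of $Z\cap(s,t-1)$ is the limit of one which lies entirely in $(s,t-1)$, and these chains are determined by $\Pi(s,t)$. Consequently, for $t-s>1$, the set $Z\cap(s,t-1)$ has an enumeration $z_1,z_2,\dots$ without repetitions which is a measurable function of $\Pi(s,t)$.

Given $\Pi$, let $\varepsilon(z)$, $z\in Z$, be independent fair signs. To obtain a standard probability space, mark each point of each $\widetilde\Pi_n$ with the sign at the limit of its chain. This is a stationary marked point process, so translations define a continuous group $(\sigma_t)$ of automorphisms of its $L^\infty$-algebra.

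Let $A_{s,t}$ be the subalgebra generated by $\Pi(s,t)$ and, if $t-s>1$, by the signs $\varepsilon(z_j)$ for an enumeration as above. It does not depend on the enumeration. Thus the sign at $z$ belongs to those intervals which contain both $z$ and $z+1$. We orient $\sigma$ so that $\sigma_r(A_{s,t})=A_{s+r,t+r}$.

\begin{lem}\label{example}
The algebras $A_t=A_{0,t}$, with the restriction of $\sigma$ to $A=A_{0,\infty}$, form a commutative Bernoulli lattice $\A$. In $H(\A)$, the maps $U_{s,t}$ are unitary for $s+t\leq1$, and $U_{t/2,t/2}$ is not unitary for $1<t<2$.
\end{lem}

\begin{proof}
Of the axioms only (iii) needs proof. It amounts to showing that $E_t$ maps $A_{s,\infty}$ into $A_{s,t}$ for $s\leq t$. The space $L^2(A_{s,\infty})$ is spanned by functions $f\prod_{z\in W}\varepsilon(z)$, where the bounded function $f$ and the finite set $W\subseteq Z\cap(s,\infty)$ depend measurably on $\Pi(s,\infty)$. By decomposing $f$ we reduce to two cases.

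In the first case, $W$ meets $(t-1,\infty)$ wherever $f\neq0$. Conditioning on $\Pi$ shows that the function is then orthogonal to $A_t$. In the second case, $W=\{z_j:j\in J\}$ for a fixed finite set $J$, possibly empty, where $(z_j)$ enumerates $Z\cap(s,t-1)$ as above. Since $\Pi(t,\infty)$ is independent of $A_t$, the conditional expectation is then $\EE[f\mid\Pi(s,t)]\prod_{j\in J}\varepsilon(z_j)$. This lies in $A_{s,t}$.

For $t\leq1$ the algebra $A_t$ is generated by $\Pi(0,t)$, and the Poisson process factorises. For $1<t<2$ the range of $U_{t/2,t/2}$ consists of functions of $\Pi$, and so it misses the signs in $A_t$.
\end{proof}

Suppose from now on that $H(\A)$ is embedded in a product system $K$. Put $H_{s,t}=L^2(A_{s,t})$, identified with $L^2(A_{t-s})$ by $\sigma_s$, and put $K_{s,t}=K_{t-s}$. Then
$$H_{s,t}\subseteq K_{s,t},\qquad K_{r,t}=K_{r,s}\otimes K_{s,t},$$
and for $x\in H_{r,s}$, $y\in H_{s,t}$ the tensor $x\otimes y$ is the pointwise product $xy\in H_{r,t}$.

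Let $F_{s,t}\subseteq H_{s,t}$ consist of the functions of $\Pi(s,t)$. Let $F^n_{s,t}\subseteq F_{s,t}$ consist of those which depend only on $\Pi_1,\dots,\Pi_n$. These spaces factorise: $F_{r,t}=F_{r,s}\otimes F_{s,t}$, and likewise for $F^n$. For $u\in[\frac12,1]$ define projections on $K_{0,3}$ by
$$\operatorname{Ran}P_u=F_{0,u}\otimes K_{u,3},\qquad\operatorname{Ran}Q_u=K_{0,u+1}\otimes F_{u+1,3}.$$
Define $P^n_u$ and $Q^n_u$ in the same way with $F^n$ in place of $F$. The projections $P_u$ and $P^n_u$ decrease with $u$, while $Q_u$ and $Q^n_u$ increase with $u$. Also $P^n_u\to P_u$ and $Q^n_u\to Q_u$ strongly as $n\to\infty$.

Let $(x_m)_{m\geq3}$ be the chain starting at $x_3=\frac34$, and let $z\in Z$ be its limit. By \eqref{close} the event
$$G=\{|x_m-z|\leq r_m\text{ for all }m\geq3\}$$
has probability at least $\frac34$. On $G$ the chain and its limit lie in $(\frac12,1)$. So $G$, and the value of $z$ on $G$, are determined by $\Pi(\frac12,2)$. Put
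$$\xi=1_G\,\varepsilon(z)\in H_{0,3},\qquad\xi_\Delta=1_{\{z\in\Delta\}}\,\xi$$
for an interval $\Delta$. Since $z$ has a density, it does not matter whether $\Delta$ contains its end points. The next lemma says that the position of $z$ can be read off from either side.

\begin{lem}\label{detect}
For every $u\in[\frac12,1]$ we have $P_u\xi=\xi_{(u,1)}$ and $Q_u\xi=\xi_{(1/2,u)}$.
\end{lem}

\begin{proof}
Let $v\in[\frac12,1]$ and let $\Delta\subseteq(v,1]$ be an interval. Enumerate $Z\cap(v,2)$ as $(z_j)$, measurably in $\Pi(v,3)$. Then
$$\xi_\Delta=\sum_jg_j\,\varepsilon(z_j),\qquad g_j=1_{G\cap\{z=z_j\in\Delta\}}\in F_{0,v}\otimes F_{v,3}.$$
As $\varepsilon(z_j)\in A_{v,3}$, we get $\xi_\Delta\in F_{0,v}\otimes H_{v,3}$. In particular $P_u$ fixes $\xi_{(u,1)}$. For the first assertion it remains to show that $P^n_u\xi_{(1/2,u)}=0$ for every $n$.

On $F_{0,v}\otimes H_{v,3}$, the projection $P^n_v$ integrates out the processes $\Pi_m\cap(0,v)$ with $m>n$. So $P^n_v\xi_\Delta=\sum_j\hat g_j\varepsilon(z_j)$, where $\hat g_j$ is the corresponding conditional expectation of $g_j$. Note that $\hat g_j$ vanishes unless $z_j\in\Delta$.

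Let $\Pi'$ be an independent copy of $\Pi$. Let $\Pi^v$ be obtained from $\Pi$ by replacing $\Pi_m\cap(0,v)$ with $\Pi'_m\cap(0,v)$ for all $m>n$. This does not change the $z_j$. Therefore
\begin{equation}\label{resample}
\norm{P^n_v\xi_\Delta}^2=\sum_j\EE[g_j(\Pi)g_j(\Pi^v)]=\PP\big(\Pi\in G,\ \Pi^v\in G,\ z(\Pi^v)=z(\Pi)\in\Delta\big).
\end{equation}

Divide $(\frac12,u]$ into finitely many intervals $\Delta_k=(v_k,v_{k+1}]$ of length at most $\delta$, and put $\zeta_k=P^n_{v_k}\xi_{\Delta_k}$. The vector $\zeta_k$ is a combination of single signs at points of $Z\cap\Delta_k$, with coefficients depending on $\Pi$. So the $\zeta_k$ are mutually orthogonal. Since $P^n_u=P^n_uP^n_{v_k}$, we get
$$\norm{P^n_u\xi_{(1/2,u)}}^2=\Big\|P^n_u\sum_k\zeta_k\Big\|^2\leq\sum_k\PP(D_k),$$
where $D_k$ is the event in \eqref{resample} for $v=v_k$ and $\Delta=\Delta_k$. The events $D_k$ are disjoint.

Fix an even $m>\max(n,3)$. Suppose that $D_k$ occurs and that $x_m<z-\delta$. Then $x_m\in\Pi_m\cap(0,v_k)$, so this point is removed in passing to $\Pi^{v_k}$. The $m$-th term of the chain for $\Pi^{v_k}$ is within $r_m$ of the same limit $z$. Hence
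$$(\Pi_m\setminus\{x_m\})\cup\Pi'_m\quad\text{has a point within }2r_m\text{ of }x_m.$$
This last event does not involve $k$. The process $\Pi'_m$ has such a point with probability at most $4\lambda_mr_m$. The distance from $x_m$ to its left neighbour in $\Pi_m$ is exponential with mean $\lambda_m^{-1}$, and the distance to its right neighbour is at least $Y_m$. So each neighbour is within $2r_m$ with probability at most $2\lambda_mr_m$. Altogether
$$\norm{P^n_u\xi_{(1/2,u)}}^2\leq\PP(x_m\geq z-\delta)+8\cdot2^{-m}.$$
As $\delta\to0$ the first term tends to $\PP(x_m\geq z)$. Since $m+1$ is odd, the step after $x_m$ goes to the right. So by \eqref{tail},
$$\PP(x_m\geq z)\leq\PP\Big(Y_{m+1}\leq\sum_{j>m+1}Y_j\Big)\leq\lambda_{m+1}\sum_{j>m+1}\lambda_j^{-1}\leq4^{-m-1}.$$
Letting $m\to\infty$ proves the first assertion.

For the second assertion, left and right are interchanged and odd levels are used. The set $Z\cap(0,v)$ has an enumeration measurable in $\Pi(0,v+1)$. So $\xi_\Delta\in H_{0,v+1}\otimes F_{v+1,3}$ for $\Delta\subseteq[\frac12,v)$, and $Q_u$ fixes $\xi_{(1/2,u)}$. Formula \eqref{resample} holds for $Q^n_v$, where now the processes $\Pi_m\cap(v+1,3)$ with $m>n$ are replaced.

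Divide $[u,1)$ into intervals $\Delta_k=[v_k,v_{k+1})$ of length at most $\delta$. The vectors $Q^n_{v_{k+1}}\xi_{\Delta_k}$ are again mutually orthogonal, and $Q^n_u\leq Q^n_{v_{k+1}}$. Let $m>\max(n,3)$ be odd. On $G$, if $z\in\Delta_k$ and $x_m>z+\delta$, then the point $x_m+1$ of $\Pi_m$ lies in $(v_{k+1}+1,3)$ and is removed. The step after $x_m$ goes to the left, so $\PP(x_m\leq z)\leq4^{-m-1}$. The same estimate as before gives
$$\norm{Q^n_u\xi_{(u,1)}}^2\leq4^{-m-1}+8\cdot2^{-m},$$
and again we let $m\to\infty$.
\end{proof}

\begin{thm}\label{nonembed}
For the lattice $\A$ of Lemma \ref{example}, the super-product system $H(\A)$ does not embed into any product system.
\end{thm}

\begin{proof}
Suppose that it does, and keep the notation above. In the factorisation $K_{0,3}=K_{0,5/4}\otimes K_{5/4,3}$, all the $P_u$ act on the first factor and all the $Q_u$ act on the second. For a partition $\frac12=u_0<\dots<u_N=1$ write
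$$P_{u_{i-1}}-P_{u_i}=p_i\otimes1,\qquad Q_{u_i}-Q_{u_{i-1}}=1\otimes q_i.$$
The $p_i$ are mutually orthogonal projections, and so are the $q_i$. By Lemma \ref{detect}, both $p_i\otimes1$ and $1\otimes q_i$ send $\xi$ to $\xi_i=\xi_{(u_{i-1},u_i)}$. Hence $\xi_i=(p_i\otimes q_i)\xi_i$, and $\xi=\sum_i\xi_i$. For unit vectors $e\in K_{0,5/4}$ and $f\in K_{5/4,3}$, the Cauchy--Schwarz inequality gives
$$|\ip{e\otimes f,\xi}|\leq\sum_i\norm{p_ie}\norm{q_if}\norm{\xi_i}\leq\max_i\PP(u_{i-1}<z<u_i)^{1/2}.$$
Since $z$ has a density, the right side tends to zero with the mesh of the partition. So $\xi$ is orthogonal to every elementary tensor. This contradicts $\norm\xi^2=\PP(G)\geq\frac34$.
\end{proof}

\begin{cor}\label{main}
There is an \en-semigroup $\alpha$ on $\hyp$ such that $H^\alpha$ does not embed into any product system, although $U_{s,t}$ is unitary for $s+t\leq1$. More generally, every factor $N$ with $N\cong\hyp\,\overline\otimes\,N$ admits a continuum of \en-semigroups whose super-product systems are mutually non-isomorphic and do not embed into product systems.
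\end{cor}

\begin{proof}
The first statement follows from Proposition \ref{easy}, Theorem \ref{hyperfinite}, Lemma \ref{example} and Theorem \ref{nonembed}.

An element of $H^{\alpha\otimes\mathrm{id}_N}_t$ commutes with both $1\otimes N$ and $1\otimes N'$. So it has the form $X\otimes1$ with $X\in H^\alpha_t$, and $H^{\alpha\otimes\mathrm{id}_N}\cong H^\alpha$. Now consider the semigroups $(\alpha_{t/c}\otimes\mathrm{id}_N)_{t\geq0}$ for $c>0$. Rescaling time does not affect embeddability. By Lemma \ref{example}, $c$ is the largest number such that $U_{s,t}$ is unitary for all $s+t\leq c$. So these systems are mutually non-isomorphic.
\end{proof}

\begin{rem}
The proof of Theorem \ref{nonembed} uses neither separability nor measurability of $K$, nor measurability of the embedding. It also shows that the $\sigma$-fields underlying the algebras $A_{s,t}$ cannot be enlarged to a noise, even on a bigger probability space.

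For noncommutative lattices, Theorem \ref{free} gives no control over the factor. A lattice which occurs on $\hyp$ must have $A$ injective. We do not know whether this condition is sufficient.
\end{rem}

\end{document}
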